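\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Llow}{\LL_{<\kappa,\omega}}
\newcommand{\Lhigh}{\LL_{<\kappa,<\kappa}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Due}{\operatorname{Due}}

\title{Interpolation, Infinitary Logics\\ and Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

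\begin{document}
\maketitle

\begin{abstract}
Valid implications of $\LL_{\lambda^+,\omega}$ have interpolants in $\LL_{(2^\lambda)^+,\lambda^+}$. Shelah asked whether this comes from an intermediate logic with interpolation, and whether such logics are unique. We prove in ZFC that for $\lambda=\beth_{\omega_1}$ no logic between $\LL_{\lambda^+,\omega}$ and $\LL_{\infty,\lambda^+}$ has interpolation. The same holds for every $\lambda$ of uncountable cofinality, unless $\lambda^+$ is inaccessible in $L$. For $\kappa=\beth_\kappa$ we prove that Shelah's $L^1_\kappa$ is the only logic with interpolation between $\Llow$ and $\Lhigh$. We then determine which abstract elementary classes are definable in it.
\end{abstract}

\section*{Introduction}

Shelah and Villaveces \cite{SV} axiomatize each abstract elementary class (a.e.c.) with LST number $\lambda$ by a sentence of $\LL_{\infty,\lambda^+}$. They go on to ask for the right logic for these classes, and they point to the logic $L^1_\kappa$ of \cite{Sh}, which has Craig interpolation. This raises a more basic question: which infinitary logics have interpolation at all? We prove two things.
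\begin{itemize}
\item If quantifier strings have length at most $\lambda$, then for many $\lambda$ \emph{no} extension of $\LL_{\lambda^+,\omega}$ has interpolation.
\item If quantifier strings of all lengths below $\kappa=\beth_\kappa$ are allowed, then \emph{exactly one} extension of $\Llow$ has interpolation.
\end{itemize}

Lopez-Escobar \cite{LE} proved interpolation for $\LL_{\omega_1,\omega}$. Malitz \cite{Ma} showed that it fails for the larger standard logics, but that interpolants for $\LL_{\lambda^+,\omega}$ can always be found in $\LL_{(2^\lambda)^+,\lambda^+}$. In \cite{Sh}, Shelah asks whether this is explained by a single intermediate logic with interpolation, and whether such a logic is unique. For $\kappa=\beth_\kappa$ he solves a variant of the existence problem by constructing $L^1_\kappa$. He characterizes it as maximal for a strong form of undefinability of well-order. That characterization leaves room for other logics with interpolation, smaller than $L^1_\kappa$ or incomparable with it. D\v{z}amonja and V\"a\"an\"anen \cite{DV} treat the case of countable cofinality through chain logic.

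Both of our proofs use a pair of trees. They show that a logic which can tell a large regular cardinal from all orders of cofinality $\omega$ has no interpolants of the required kind. For the first theorem, we show that interpolation itself gives a logic this ability: an order of cofinality $\omega$, suitably expanded, carries a canonical small cofinal set, and an interpolant has to define it. For the second, we combine the trees with Malitz's counterexample.

Our main results are these.

\begin{theorem*}[Theorem~\ref{none}]
\textbf{(No intermediate logic.)} Let $\cf\lambda>\omega$. Suppose that $2^{\cf\lambda}<\lambda$, or that $\lambda^+$ is not inaccessible in $L$. Then no logic $\cL$ with $\LL_{\lambda^+,\omega}\le\cL\le\LL_{\infty,\lambda^+}$ has interpolation.
\end{theorem*}

So the existence problem has a negative answer in ZFC, for instance at $\lambda=\beth_{\omega_1}$. Under $V=L$ the answer is negative at every $\lambda$ of uncountable cofinality. We do not settle the case of regular $\lambda$ in ZFC alone.

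\begin{theorem*}[Theorem~\ref{unique}]
\textbf{(Uniqueness of Shelah's logic.)} Let $\kappa=\beth_\kappa$ and $\Llow\le\cL\le\Lhigh$. Then $\cL$ has interpolation if and only if $\cL$ is equivalent to $L^1_\kappa$. Moreover, $\cL$ has interpolants in $\Lhigh$ if and only if $\cL\le L^1_\kappa$.
\end{theorem*}

The last section returns to a.e.c.'s. It gives a criterion for an a.e.c.\ to be definable in $L^1_\kappa$, and it corrects the statement in \cite[\S4]{SV} that the axiomatizing sentence always belongs to such a logic.

\section{Projective classes, trees and games}

\subsection{Logics and interpolation}

Vocabularies have finitely many sorts, and all sorts are nonempty. A \emph{logic} $\cL$ assigns to each vocabulary a collection of isomorphism-closed classes of structures, the \emph{$\cL$-classes}. These are closed under Boolean operations, renaming of sorts and symbols, enlarging the vocabulary, and existential quantification over a constant. We write $\cL\le\cL'$ if every $\cL$-class is an $\cL'$-class.

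A class is \emph{projective} in $\cL$ if it consists of the reducts of the members of an $\cL$-class; a reduct may forget sorts as well as symbols. Projective classes are closed under finite intersections. A class \emph{separates} $\cK_0$ from $\cK_1$ if it includes $\cK_0$ and is disjoint from $\cK_1$. We say that $\cL$ \emph{has interpolants in} $\cL'$ if any two disjoint projective classes of $\cL$ are separated by an $\cL'$-class. When $\cL'=\cL$ this is \emph{interpolation}, in its usual many-sorted form \cite{BF}.

\begin{notation}
Throughout, $\kappa$ denotes a cardinal with $\kappa=\beth_\kappa$.
\begin{itemize}
\item $\Llow=\bigcup_{\mu<\kappa}\LL_{\mu,\omega}$ and $\Lhigh=\bigcup_{\mu<\kappa}\LL_{\mu,\mu}$.
\item $M\prec_\mu N$ means that $M$ is an $\LL_{\mu^+,\mu^+}$-elementary substructure of $N$.
\item $M\equiv^\gamma_\theta N$ means that the second player wins the Ehrenfeucht--Fra\"iss\'e game with ordinal clock $\gamma$ and moves of at most $\theta$ elements. We use the same notation for structures with distinguished tuples.
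\end{itemize}
\end{notation}

The following facts are standard; see \cite{Di,Va}.

\begin{fact}\label{standard}
Let $\tau$ be a vocabulary of size less than $\kappa$.
\begin{enumerate}
\item For $\theta,\gamma<\kappa$, the relation $\equiv^\gamma_\theta$ has fewer than $\kappa$ classes. There is $\mu<\kappa$ such that, for all $\gamma'\le\gamma$, each $\equiv^{\gamma'}_\theta$-class of structures with at most $\theta$ distinguished elements is defined by a formula of $\LL_{\mu^+,\mu^+}$. Each $\equiv^\gamma_1$-class of structures is defined by a sentence of $\Llow$.
\item Every $\Lhigh$-class is closed under $\equiv^\gamma_\theta$ for some $\theta,\gamma<\kappa$. These relations are preserved by disjoint sums.
\item If $\mu\ge|\tau|+\aleph_0$, every subset of $M$ of size at most $2^\mu$ is contained in some $M'\prec_\mu M$ of size at most $2^\mu$. The union of a chain of $\prec_\mu$-substructures of $M$ whose length has cofinality above $\mu$ is a $\prec_\mu$-substructure of $M$.
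\end{enumerate}
\end{fact}

\subsection{Two trees}

Equivalent trees of which only one has a cofinal branch are a classical device (see \cite{Va}). We need a version whose non-isomorphism can be certified in $\LL_{\omega_1,\omega}$ for every order of levels of uncountable cofinality.

Let $\nu$ be regular and uncountable. Let $T_1$ be the set of functions $t:\alpha\to\nu+1$, for $\alpha<\nu$, such that
\begin{itemize}
\item $t(\xi)>\xi$ for all $\xi<\alpha$, and
\item $\alpha$ is a union of finitely many intervals on each of which $t$ is constant.
\end{itemize}
Let $T_0$ consist of those $t\in T_1$ that do not take the value $\nu$. We write $\mathbf T^\nu_i$ for the two-sorted structure $(T_i,\subseteq;\nu,<;\ell)$, where $\ell(t)$ is the domain of $t$.

\begin{claim}\label{equiv}
$\mathbf T^\nu_0$ and $\mathbf T^\nu_1$ are $\LL_{\infty,\nu}$-equivalent.
\end{claim}

\begin{proof}
Let $T_i(\alpha)=\{t\in T_i:\ell(t)\le\alpha\}$. Then $T_0(0)=T_1(0)$, and every set of fewer than $\nu$ nodes lies in some $T_i(\beta)$. So it is enough to extend a given level-preserving isomorphism $f:T_0(\alpha)\to T_1(\alpha)$ to any higher level $\beta<\nu$. These maps, together with the identity on $\nu$, then form the required back-and-forth system.

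Choose a bijection $\sigma:\nu\to\nu+1$ that fixes every ordinal $\le\beta$. For $\alpha<\ell(t)\le\beta$, send $t$ to
\[ f(t\restriction\alpha)\ \cup\ \big(\sigma\circ t\restriction[\alpha,\ell(t))\big). \]
For $\xi<\beta$ we have $t(\xi)>\xi$ if and only if $\sigma(t(\xi))>\xi$, and the number of intervals of constancy stays finite. So this is a level-preserving isomorphism from $T_0(\beta)$ onto $T_1(\beta)$.
\end{proof}

Consider now structures $(T;I;\ell)$ in which $T$ is a partial order, $I$ is a linear order without last element, and $\ell:T\to I$ is strictly increasing. We define two classes of such structures.
\begin{itemize}
\item $\cT_0$: there are functions $n:T\to\omega$ and $v:T\to I$ with $\ell(t)\le v(t)$ for all $t$, such that whenever $s\le t$, either $n(s)<n(t)$, or else $n(s)=n(t)$ and $v(s)=v(t)$.
\item $\cT_1$: there is a chain $Z\subseteq T$ with $\ell[Z]$ cofinal in $I$.
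\end{itemize}
Both are projective in $\LL_{\omega_1,\omega}$.

\begin{claim}\label{trees}
$\mathbf T^\nu_0\in\cT_0$ and $\mathbf T^\nu_1\in\cT_1$. If $(T;I;\ell)\in\cT_0\cap\cT_1$, then $I$ has cofinality $\omega$.
\end{claim}

\begin{proof}
For $\mathbf T^\nu_0$, let $n(t)$ be the number of maximal intervals on which $t$ is constant. Let $v(t)$ be the value on the last one, with $v(\emptyset)=0$. For $\mathbf T^\nu_1$, use the constant functions with value $\nu$.

Suppose that $n,v,Z$ are witnesses in a single structure and $\cf I>\omega$. Every countable subset of $Z$ has an upper bound in $Z$, so the monotone function $n$ is bounded on $Z$. Hence $n$, and therefore $v$, is constant on a final segment of $Z$. That constant value of $v$ bounds $\ell[Z]$, a contradiction.
\end{proof}

\begin{corollary}\label{cof}
Let $\cL\ge\LL_{\omega_1,\omega}$. Suppose that $\cW$ is a class of linear orders, projective in $\cL$, with no member of cofinality $\omega$. Then $\cL$ has two disjoint projective classes which are not separated by any $\LL_{\infty,\nu}$-class, for any uncountable regular $\nu\in\cW$.
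\end{corollary}

\begin{proof}
Take $\cT_0$ and $\{(T;I;\ell)\in\cT_1:I\in\cW\}$, and apply Claims~\ref{equiv} and~\ref{trees}.
\end{proof}

\subsection{Shelah's game}

The game $G^\beta_\theta(M,N)$ is played in rounds $i=0,1,\dots$, starting with the clock at $\beta$. In round $i$:
\begin{itemize}
\item Player I lowers the clock to a smaller ordinal and chooses $Z_i\subseteq M\sqcup N$ of size at most $\theta$.
\item Player II chooses \emph{delays} $d_i:Z_i\to\omega$, and a partial isomorphism $g_i$ from $M$ to $N$ of size at most $\theta$ that extends her earlier ones. An element $x\in Z_j$ is \emph{due} when $j+d_j(x)\le i$. Every due element must be in the domain or range of $g_i$, according to its side.
\end{itemize}
The first player unable to move loses. Write $M\sim^\beta_\theta N$ if II has a winning strategy. A class is an \emph{$L^1_\kappa$-class} if, for some infinite $\theta<\kappa$ and some $\beta<\theta^+$, it depends on at most $\theta$ symbols and is closed under $\sim^\beta_\theta$ in those symbols. In \cite{Sh}, player I plays in one structure at a time. Doubling the clock shows that this defines the same logic.

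\begin{fact}[Shelah \cite{Sh}]\label{shelah}
$L^1_\kappa$ is a logic, closed under relativization, with $\Llow\le L^1_\kappa\le\Lhigh$. It has interpolation.
\end{fact}

Interpolation in the many-sorted form follows from the one-sorted form here. Place the extra sorts inside a large pure set added to the structure, and note that adding the same pure set to $M$ and $N$ preserves $\sim^\beta_\theta$.

We also need Shelah's union lemma \cite{Sh}, and include its short proof.

\begin{claim}\label{union}
Given $\theta,\beta<\kappa$ and a vocabulary of size less than $\kappa$, the following holds for all large enough $\mu<\kappa$. If $N_0\prec_\mu N_1\prec_\mu\cdots$ and $N=\bigcup_nN_n$, then $N_0\sim^\beta_\theta N$.
\end{claim}

\begin{proof}
Take $\mu$ from Fact~\ref{standard}(1) for $\theta$ and $2\cdot\beta$. Player II gives delay $0$ to elements on the side of $N_0$. She gives $b\in N$ the least delay $n$ with $b\in N_n$. So the elements of $N$ that are due in round $i$ lie in $N_i$.

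She arranges that after round $i$, with the clock at $\gamma$, her map $\bar a\mapsto\bar b$ satisfies $(N_0,\bar a)\equiv^{2\cdot\gamma}_\theta(N_i,\bar b)$. This relation persists when $N_i$ is replaced by $N_{i+1}$. In the next round, two Ehrenfeucht--Fra\"iss\'e moves take care of the due elements on the two sides.
\end{proof}

\section{Intervals without interpolation}

This section proves the first main theorem.

\begin{theorem}\label{none}
Let $\cf\lambda>\omega$, and assume one of the following:
\begin{enumerate}
\item[(a)] $2^{\cf\lambda}<\lambda$;
\item[(b)] $\lambda^+$ is not inaccessible in $L$.
\end{enumerate}
Then no logic $\cL$ with $\LL_{\lambda^+,\omega}\le\cL\le\LL_{\infty,\lambda^+}$ has interpolation.
\end{theorem}

By a \emph{$\lambda$-structure} we mean a structure with a linearly ordered sort $I$ without last element, and with a sort whose elements are named bijectively by constants $\zeta<\lambda$. We identify the latter sort with $\lambda$. This is expressible in $\LL_{\lambda^+,\omega}$, as is any fixed finitary relation on $\lambda$.

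Call a relation $R\subseteq\lambda\times I$ a \emph{ladder} if
\begin{itemize}
\item $R(z,x)$ and $x<y$ imply $R(z,y)$, and
\item for every $x$ there are $z$ and $y$ with $R(z,y)$ and $\neg R(z,x)$.
\end{itemize}
Being a ladder is a first-order property of $R$. There is no ladder when $I=\lambda^+$. Indeed, pick one element of each nonempty set $R(z,\cdot)$; an $x$ above all of these violates the second condition.

\begin{definition}
There are \emph{canonical ladders at $\lambda$} if we can find a class $\cD$ of $\lambda$-structures, and a ladder $R_A$ for each $A\in\cD$ with $\cf I^A=\omega$, such that:
\begin{enumerate}
\item $\cD$ is projective in $\LL_{\lambda^+,\omega}$ and has a member with $I=\lambda^+$;
\item the following two classes are projective in $\LL_{\lambda^+,\omega}$:
\begin{align*}
\cD^+&=\{(A,z,x):A\in\cD,\ \cf I^A=\omega,\ R_A(z,x)\},\\
\cD^-&=\{(A,z,x):A\in\cD,\ \cf I^A=\omega,\ \neg R_A(z,x)\}.
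\end{align*}
\end{enumerate}
\end{definition}

\begin{claim}\label{ladders}
If there are canonical ladders at $\lambda$, then no logic $\cL$ with $\LL_{\lambda^+,\omega}\le\cL\le\LL_{\infty,\lambda^+}$ has interpolation.
\end{claim}

\begin{proof}
Suppose that $\cL$ has interpolation, and let the $\cL$-class $\cC$ separate $\cD^+$ from $\cD^-$. For any $\lambda$-structure $A$ in the vocabulary of $\cD$, put
\[ R^\cC_A=\{(z,x):(A,z,x)\in\cC\}. \]
By the closure properties of $\cL$, the structures $A$ for which $R^\cC_A$ is not a ladder form an $\cL$-class. So
\[ \cW=\{I^A: A\in\cD\text{ and }R^\cC_A\text{ is not a ladder}\} \]
is projective in $\cL$. It contains $\lambda^+$, which carries no ladder. It contains no order of cofinality $\omega$, since in that case $R^\cC_A=R_A$. By Corollary~\ref{cof}, two disjoint projective classes of $\cL$ are not separated in $\LL_{\infty,\lambda^+}$. This contradicts interpolation for $\cL$.
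\end{proof}

We now construct canonical ladders under each hypothesis. In the first case they come from an increasing sequence of functions, a basic tool of Shelah's pcf theory.

\begin{claim}\label{singular}
If $\mu=\cf\lambda>\omega$ and $2^\mu<\lambda$, there are canonical ladders at $\lambda$.
\end{claim}

\begin{proof}
Here ``for large $i$'' means for all $i$ in a final segment of $\mu$. As $\mu$ is regular and uncountable, countably many statements that each hold for large $i$ hold simultaneously for large $i$.

Let $\cD$ be the $\LL_{\lambda^+,\omega}$-class of $\lambda$-structures with functions $f_i:I\to\lambda$ for $i<\mu$, such that
\[ x<y\quad\Longrightarrow\quad f_i(x)<f_i(y)\text{ for large }i. \]
It has a member with $I=\lambda^+$. To see this, fix infinite cardinals $\lambda_i<\lambda$ increasing to $\lambda$. A family of at most $\lambda$ members of $\prod_i\lambda_i^+$ is an increasing union of subfamilies $F_i$ with $|F_i|\le\lambda_i$. The function $i\mapsto\sup\{h(i)+1:h\in F_i\}$ lies in the product and eventually dominates each member of the family. So an increasing sequence of length $\lambda^+$ can be chosen by recursion.

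We fix two things in advance.
\begin{itemize}
\item For each $\gamma<\lambda$ of cofinality $\omega$, an increasing sequence $\langle\gamma[n]:n<\omega\rangle$ cofinal in $\gamma$.
\item An enumeration $\langle(n_z,U_z):z<\lambda\rangle$, with repetitions, of all pairs consisting of a natural number and an unbounded subset of $\mu$. This uses $2^\mu<\lambda$.
\end{itemize}
Let $A\in\cD$ with $\cf I=\omega$. Choose an increasing cofinal sequence $\langle x_k:k<\omega\rangle$ in $I$, and let
\[ g(i)=\sup_k f_i(x_k)<\lambda. \]
For large $i$ the sequence $\langle f_i(x_k):k<\omega\rangle$ is strictly increasing, so $g(i)$ has cofinality $\omega$. Two cofinal sequences in $I$ dominate each other, so they give the same value of $g(i)$ for large $i$. Therefore the relation
\[ R_A(z,x)\quad\Longleftrightarrow\quad g(i)[n_z]\le f_i(x)\text{ for all large }i\in U_z \]
does not depend on the sequence chosen. With new constants for the $x_k$ and the $g(i)$, both $R_A$ and its negation are expressed in $\LL_{\lambda^+,\omega}$. So $\cD^+$ and $\cD^-$ are projective.

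It remains to check that $R_A$ is a ladder. The first condition is immediate. For the second, fix $x\in I$. For large $i$ we have $f_i(x)<g(i)$, so there are $n,k<\omega$ with
\[ f_i(x)<g(i)[n]\le f_i(x_k). \]
A single pair $(n,k)$ works for all $i$ in some unbounded set $U$. If $(n_z,U_z)=(n,U)$, then $R_A(z,x_k)$ holds and $R_A(z,x)$ fails.
\end{proof}

\begin{claim}\label{constructible}
If $\cf\lambda>\omega$ and $\lambda^+$ is not inaccessible in $L$, there are canonical ladders at $\lambda$.
\end{claim}

\begin{proof}
In $L$, the ordinal $\lambda^+$ is the successor of a cardinal $\rho$ with $\lambda\le\rho<\lambda^+$. Let $a\subseteq\lambda$ code a well-order of $\lambda$ of type $\rho$. Then $L[a]$ computes $\lambda^+$ correctly. For $0<\delta<\lambda^+$, let $e_\delta$ be the $<_{L[a]}$-least surjection from $\lambda$ onto $\delta$.

We first note that being a well-founded relation of size at most $\lambda$ is projective in $\LL_{\lambda^+,\omega}$. Given a relation $E$ on a set $W$, ask for an injection $c:W\to\lambda$ and a function $r:\lambda\times W\to\lambda$ such that
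\[ c(u),c(w)<\alpha\ \text{ and }\ uEw\quad\Longrightarrow\quad r(\alpha,u)<r(\alpha,w). \]
These exist if $E$ is well-founded and $|W|\le\lambda$, because a well-founded relation of size less than $\lambda$ has rank less than $\lambda$. Conversely, they rule out a descending $\omega$-sequence, because its $c$-values would be bounded in $\lambda$.

Let $\cD$ be the class of $\lambda$-structures, with no further symbols, in which every proper initial segment of $I$ is a well-order of size at most $\lambda$. Giving $c$ and $r$ an extra argument in $I$ shows that $\cD$ is projective. It has a member with $I=\lambda^+$. If $A\in\cD$ and $\cf I=\omega$, then $I$ is uniquely isomorphic to a limit ordinal $\delta<\lambda^+$. Identifying the two, put
\[ R_A(z,x)\quad\Longleftrightarrow\quad e_\delta(z)\le x. \]
This is a ladder, since $e_\delta$ is onto.

To describe $R_A$ projectively, add a cofinal $\omega$-sequence in $I$ and a well-founded model $W$ of $\mathrm{ZFC}^-+{}$``$V=L[\dot a]$'' of size $\lambda$. Add isomorphisms of $\lambda$ and of $I$ with ordinals of $W$, the first carrying $a$ to $\dot a$. Require that $W$ contains a surjection from the first of these ordinals onto the second, and let $e$ be the least one in $W$. The transitive collapse of $W$ is some $L_\gamma[a]$, so $e$ corresponds to $e_\delta$. Such a $W$ exists: take $L_\gamma[a]\prec L_{\lambda^+}[a]$ with $\lambda,\delta<\gamma<\lambda^+$. Adding $e(z)\le x$ or its negation shows that $\cD^+$ and $\cD^-$ are projective.
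\end{proof}

Claims~\ref{ladders}, \ref{singular} and~\ref{constructible} together prove Theorem~\ref{none}. \qed

\section{Characterizing $L^1_\kappa$ by interpolation}

We now allow quantifier strings of every length below $\kappa$.

\begin{theorem}\label{unique}
Let $\kappa=\beth_\kappa$, and let $\cL$ be a logic with $\Llow\le\cL\le\Lhigh$.
\begin{enumerate}
\item $\cL$ has interpolants in $\Lhigh$ if and only if $\cL\le L^1_\kappa$.
\item $\cL$ has interpolation if and only if $\cL\le L^1_\kappa\le\cL$.
\end{enumerate}
\end{theorem}

In both parts the implication from right to left is Fact~\ref{shelah}. We prove the other directions in three claims. The first gives the upper bound on $\cL$.

\begin{claim}\label{upper}
If $\cL$ has interpolants in $\Lhigh$, then $\cL\le L^1_\kappa$.
\end{claim}

\begin{proof}
Suppose that $\cK$ is an $\cL$-class but not an $L^1_\kappa$-class. It depends on fewer than $\kappa$ symbols. We only use that $\cK$ and its complement are projective in $\cL$, so we may assume that its vocabulary $\tau$ has size less than $\kappa$.

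The plan is to extract from $\cK$ a projective class $\cW$ of pairs $(I,J)$ of linear orders such that:
\begin{enumerate}
\item[(i)] if $(I,J)\in\cW$ and $\cf I=\omega$, then $J$ is well-ordered;
\item[(ii)] for every $\beta<\kappa$ and all large enough $\mu<\kappa$, we have $((2^\mu)^+,\beta+1)\in\cW$.
\end{enumerate}
We then use the two trees against the case $\cf I>\omega$, and Malitz's pair of well-orders \cite{Ma} against the case that $J$ is well-ordered.

\medskip\noindent\emph{Definition of $\cW$.}
Put $(I,J)$ in $\cW$ if it has an expansion by the following data:
\begin{itemize}
\item $\tau$-structures $A\in\cK$ and $B\notin\cK$, and a function $h:A\sqcup B\to I$;
\item a sort $P$ of positions, an element $p_0\in P$, and functions $\mathrm{clock}:P\to J$ and $\mathrm{next}:P\times I\times J\to P$;
\item relations $g_p\subseteq A\times B$, uniformly in $p\in P$, and relations $\Due_n(p,x)$ for $n<\omega$, where $x\in A\sqcup B$.
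\end{itemize}
We require that $\mathrm{clock}(p_0)$ is the largest element of $J$. We require that each $g_p$ is a partial isomorphism whose domain or range contains every $x$ with $\Due_0(p,x)$. Finally, whenever $j<\mathrm{clock}(p)$ and $q=\mathrm{next}(p,i,j)$, we require
\begin{gather*}
\mathrm{clock}(q)=j,\qquad g_p\subseteq g_q,\qquad \bigwedge_n\big(\Due_{n+1}(p,x)\to\Due_n(q,x)\big),\\
h(x)\le i\ \to\ \bigvee_n\Due_n(q,x).
\end{gather*}
Apart from $A\in\cK$ and $B\notin\cK$, all these conditions are in $\Llow$. So $\cW$ is projective in $\cL$.

\medskip\noindent\emph{Proof of (i).}
Suppose that $i_0<i_1<\cdots$ is cofinal in $I$ and $\mathrm{clock}(p_0)>j_0>j_1>\cdots$. Let $p_{k+1}=\mathrm{next}(p_k,i_k,j_k)$. Every $x\in A\sqcup B$ satisfies $\Due_n(p_k,x)$ for some $k,n$, and hence $\Due_0(p_{k+n},x)$. So $\bigcup_kg_{p_k}$ is an isomorphism from $A$ onto $B$, which is impossible.

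\medskip\noindent\emph{Proof of (ii).}
Let $\mu\ge|\tau|+|\beta|+\aleph_0$ be such that $\cK$ is an $\LL_{\mu^+,\mu^+}$-class, and let $\theta=2^\mu$. Since $\cK$ is not an $L^1_\kappa$-class, there are $M\in\cK$ and $N\notin\cK$ such that II has a winning strategy $\sigma$ in $G^\beta_\theta(M,N)$.

Choose increasing sequences $M_\alpha\prec_\mu M$ and $N_\alpha\prec_\mu N$, for $\alpha<\theta^+$, of structures of size at most $\theta$. At stage $\alpha$, consider the finite plays by $\sigma$ in which I only uses sets $M_{\alpha'}\sqcup N_{\alpha'}$ with $\alpha'<\alpha$. There are at most $\theta$ of them. Put all elements used by II in these plays into $M_\alpha\sqcup N_\alpha$.

Let $A=\bigcup_\alpha M_\alpha$ and $B=\bigcup_\alpha N_\alpha$. By Fact~\ref{standard}(3), $A\in\cK$ and $B\notin\cK$. Let $h(x)$ be the least $\alpha$ with $x\in M_\alpha\sqcup N_\alpha$. Let $P$ be the set of all the finite plays just considered, and $p_0$ the empty play. For $j<\mathrm{clock}(p)$, let $\mathrm{next}(p,\alpha,j)$ continue $p$ by the move $(j,M_\alpha\sqcup N_\alpha)$ and the answer of $\sigma$. Let $g_p$ be II's last map in $p$, empty for $p_0$. Let $\Due_n(p,x)$ say that $x$ has been played in $p$ and is due at most $n$ rounds after the end of $p$. This witnesses $(\theta^+,\beta+1)\in\cW$.

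\medskip\noindent\emph{Two inseparable classes.}
Consider structures $(T;I;\ell;J_1;J_2)$, where $J_1$ and $J_2$ are two further linearly ordered sorts. Define:
\begin{itemize}
\item $\cK_0$: $(T;I;\ell)\in\cT_0$, and $J_1\cong J_2$;
\item $\cK_1$: $(T;I;\ell)\in\cT_1$, $(I,J_1)\in\cW$, and $J_2$ is isomorphic to a proper initial segment of $J_1$.
\end{itemize}
Both are projective in $\cL$. In a common member, $\cf I=\omega$ by Claim~\ref{trees}. So $J_1$ would be well-ordered by (i), and yet isomorphic to a proper initial segment of itself. Thus the classes are disjoint.

By hypothesis they are separated by a class closed under some $\equiv^\gamma_\rho$ with $\gamma,\rho<\kappa$. By Fact~\ref{standard}(1) there are $\beta'<\beta<\kappa$ with $(\beta'+1,<)\equiv^\gamma_\rho(\beta+1,<)$. Choose $\mu\ge\rho$ as in (ii), and let $\nu=(2^\mu)^+$. Then
\[ (\mathbf T^\nu_0;\beta+1;\beta+1)\in\cK_0\qquad\text{and}\qquad(\mathbf T^\nu_1;\beta+1;\beta'+1)\in\cK_1. \]
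These two structures are $\equiv^\gamma_\rho$-equivalent, by Claim~\ref{equiv} and Fact~\ref{standard}(2). This is a contradiction.
\end{proof}

For the lower bound, assume from now on that $\cL$ has interpolation. By Claim~\ref{upper}, $\cL\le L^1_\kappa$. This restriction forces the interpolants of $\cL$ to express a covering property.

We use structures $(X,F,\varepsilon)$ with $\varepsilon\subseteq X\times F$, and view each $s\in F$ as the set $\{x:x\mathrel\varepsilon s\}$. In the structure $(X,{}^\nu X,\varepsilon)$, the relation $x\mathrel\varepsilon s$ means that $x$ is in the range of $s$.

\begin{claim}\label{cover}
For every infinite $\theta<\kappa$ there are an $\cL$-class $\cC$ and a cardinal $\nu$ with $\theta\le\nu<\kappa$ such that:
\begin{enumerate}
\item if $(X,F,\varepsilon)\in\cC$, then every subset of $X$ of size at most $\theta$ is covered by countably many members of $F$;
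\item $(X,{}^\nu X,\varepsilon)\in\cC$ for every nonempty set $X$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\cC_0$ be the class of structures in which $X$ itself is covered by countably many members of $F$. It is projective in $\LL_{\omega_1,\omega}$.

Let $\cC_1$ be the class of structures in which the conclusion of (1) fails. Using constants $a_\xi$ for $\xi<\theta$, membership in $\cC_1$ says that for some proper $\sigma$-ideal on $\theta$, every set $\{\xi:a_\xi\mathrel\varepsilon s\}$ with $s\in F$ belongs to that ideal. There are fewer than $\kappa$ such ideals, each of size less than $\kappa$. So $\cC_1$ is projective in $\Llow$.

Let the $\cL$-class $\cC$ separate $\cC_0$ from $\cC_1$. Then (1) holds. Since $\cC$ is an $L^1_\kappa$-class, Claim~\ref{union} gives $\mu$ with $\theta\le\mu<\kappa$ such that the union of any $\prec_\mu$-chain of length $\omega$ is in $\cC$ exactly when its first member is. We may also assume that $\cC$ is an $\LL_{\mu^+,\mu^+}$-class. Let $\nu=2^\mu$.

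Given $X$, choose an increasing sequence $N_n\prec_\mu(X,{}^\nu X,\varepsilon)$ of structures of size at most $\nu$, such that $N_{n+1}$ contains a sequence enumerating $X\cap N_n$. Then $\bigcup_nN_n\in\cC_0\subseteq\cC$. Hence $N_0\in\cC$, and so $(X,{}^\nu X,\varepsilon)\in\cC$.
\end{proof}

\begin{claim}\label{lower}
Every $L^1_\kappa$-class is projective in $\cL$.
\end{claim}

\begin{proof}
Let $\cK$ be closed under $\sim^\beta_\theta$. We may assume that its vocabulary $\tau$ has size at most $\theta$. To simplify notation, we take $\tau$ to be one-sorted. Let $\cC$ and $\nu$ be given by Claim~\ref{cover}.

For a $\tau$-structure $M$, let $M^+$ be $M$ together with the new sort ${}^\nu M$ and the evaluation maps $e_\xi(s)=s(\xi)$ for $\xi<\nu$. Let $\gamma=\omega\cdot\beta$. By Fact~\ref{standard}(1), a single sentence $\chi\in\Llow$ says that a structure is $\equiv^\gamma_1$-equivalent to $M^+$ for some $M\in\cK$.

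Let $\cK'$ be the class of $\tau$-structures $N$ having an expansion $N^*=(N,F,(e_\xi)_{\xi<\nu})$ such that
\[ N^*\models\chi\qquad\text{and}\qquad(N,F,\varepsilon)\in\cC, \]
where $x\mathrel\varepsilon s$ is defined by $\bigvee_{\xi<\nu}x=e_\xi(s)$. This class is projective in $\cL$. It includes $\cK$, by Claim~\ref{cover}(2).

Conversely, let $N\in\cK'$, and choose $M\in\cK$ with $N^*\equiv^\gamma_1M^+$. We show that $N\sim^\beta_\theta M$, which gives $N\in\cK$.

When I plays a set $Z$, player II enumerates $Z\cap M$ by one member of ${}^\nu M$ and gives its elements delay $0$. By Claim~\ref{cover}(1), she can cover $Z\cap N$ by members $s_0,s_1,\dots$ of $F$. She gives $x\in Z\cap N$ the least delay $n$ with $x\mathrel\varepsilon s_n$. In each round, all due elements are then covered by finitely many members of $F$ and of ${}^\nu M$.

She treats these finitely many members as moves in the ordinary Ehrenfeucht--Fra\"iss\'e game between $N^*$ and $M^+$. In this way she keeps finite sequences $\bar s$ from $F$ and $\bar t$ from ${}^\nu M$ with
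\[ (N^*,\bar s)\equiv^{\omega\cdot\beta'}_1(M^+,\bar t), \]
where $\beta'$ is the current clock. This is possible because $\beta''<\beta'$ implies $\omega\cdot\beta''+k<\omega\cdot\beta'$ for every finite $k$. The map $e_\xi(s)\mapsto e_\xi(t)$, for corresponding entries $s$ of $\bar s$ and $t$ of $\bar t$, preserves atomic formulas. She plays its restriction to the pairs that involve a due element. This strategy wins.
\end{proof}

By Claim~\ref{lower}, each $L^1_\kappa$-class and its complement are both projective in $\cL$. The only class separating them is the class itself, so it is an $\cL$-class. Together with Claim~\ref{upper}, this proves Theorem~\ref{unique}. \qed

\medskip
The last step may be compared with \cite{KVV}, where $L^1_\kappa$ is obtained as the $\Delta$-closure of one specific logic. Here it is recovered from an arbitrary logic in the interval that has interpolation.

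\section{Interpolation and the logic of an a.e.c.}

Let $\cK$ be an a.e.c.\ in a vocabulary $\tau$, and let $\lambda=LST(\cK)\ge|\tau|$. By \cite[Theorem 2.1]{SV}, $\cK$ is definable in $\LL_{\beth_2(\lambda)^{+++},\lambda^+}$. For related results see Kueker \cite{Ku} and Leung \cite{Le}. When $\lambda$ is as in Theorem~\ref{none}, no logic between $\LL_{\lambda^+,\omega}$ and this logic has interpolation. With longer quantifier strings, Theorem~\ref{unique} leaves just one candidate, and we can say exactly when it defines $\cK$.

\begin{theorem}\label{aec}
Let $\lambda<\kappa=\beth_\kappa$. The following are equivalent.
\begin{enumerate}
\item[(A)] $\cK$ is definable in a logic between $\Llow$ and $\Lhigh$ that has interpolation.
\item[(B)] $\cK$ is definable in $L^1_\kappa$.
\item[(C)] For some $\mu<\kappa$, whenever $N_0\prec_\mu N_1\prec_\mu\cdots$ are $\tau$-structures outside $\cK$, their union is outside $\cK$.
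\end{enumerate}
\end{theorem}

\begin{proof}
(A)$\Leftrightarrow$(B) is Theorem~\ref{unique}, and (B)$\Rightarrow$(C) is Claim~\ref{union}.

(C)$\Rightarrow$(B). We may increase $\mu$, so assume $\mu\ge\beth_2(\lambda)^{+++}$. Then $\cK$ is an $\LL_{\mu^+,\mu^+}$-class. By \cite[Claim 2.2 and Theorem 3.1]{SV}, $M\prec_\mu N$ implies $M\prec_\cK N$ for $M,N\in\cK$. So both $\cK$ and its complement are closed under unions of $\prec_\mu$-chains of length $\omega$. We finish by a Hanf number argument, in the spirit of Shelah's characterizations in \cite{Sh}.

Let $\theta=2^\mu$ and $\chi=(2^\theta)^+$, and suppose that (B) fails. For each $\beta<\chi$ there are $M_\beta\in\cK$ and $N_\beta\notin\cK$, and a winning strategy for II in $G^\beta_\theta(M_\beta,N_\beta)$. (Apply the failure of (B) with a cardinal $\theta'\ge\theta+|\beta|$, and restrict the moves.)

An \emph{$n$-record} consists of some $\beta<\chi$, chains
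\[ M^0\prec_\mu\dots\prec_\mu M^n\prec_\mu M_\beta,\qquad N^0\prec_\mu\dots\prec_\mu N^n\prec_\mu N_\beta, \]
with all $M^i,N^i$ of size at most $\theta$, and $n$ rounds of play by that strategy. In round $i<n$ player I must choose the set $M^i\sqcup N^i$, and II's map $g_i$ must lie in $M^{i+1}\times N^{i+1}$. The \emph{type} of the record is the isomorphism type of $(M^i,N^i)_{i\le n}$ together with the delays and the maps $g_i$. There are at most $2^\theta$ types.

Call a type \emph{good} if it is the type of records whose final clocks are unbounded in $\chi$. As $\chi$ is regular, some type of $0$-records is good. By Fact~\ref{standard}(3), an $n$-record with final clock above $\gamma$ extends to an $(n+1)$-record with final clock $\gamma$. So, by regularity again, every good type extends to a good type one round longer.

An infinite increasing sequence of good types yields two $\prec_\mu$-chains $\langle M^n:n<\omega\rangle$ and $\langle N^n:n<\omega\rangle$, the first inside $\cK$ and the second outside. Every element of either chain eventually becomes due, so $\bigcup_ng_n$ is an isomorphism between the unions. But the first union is in $\cK$ and the second is not, a contradiction.
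\end{proof}

Condition (C) is a real restriction. Let $\cK_{\mathrm{cof}}$ be the class of linear orders of cofinality $\omega$, with $M\prec N$ when $M$ is a cofinal suborder of $N$. This is an a.e.c.\ with LST number $\aleph_0$; see Boney \cite{Bo} for classes of this kind. Its complement contains every uncountable regular cardinal. So Corollary~\ref{cof} gives:

\begin{corollary}
No logic $\cL\ge\LL_{\omega_1,\omega}$ that defines $\cK_{\mathrm{cof}}$ has interpolants in $\LL_{\infty,\infty}$. In particular, $\cK_{\mathrm{cof}}$ is not definable in any $L^1_\kappa$.
\end{corollary}

Thus the statement in \cite[\S4]{SV} that the sentence axiomatizing an a.e.c.\ belongs to $L^1_\mu$ does not hold in general. For a given a.e.c., it holds for some $\mu=\beth_\mu$ exactly when the complement is closed under unions of sufficiently elementary $\omega$-chains.

We leave open whether Theorem~\ref{none} holds in ZFC for every $\lambda$ of uncountable cofinality, and in particular for $\lambda=\aleph_1$. By Claim~\ref{constructible}, a counterexample would require $\lambda^+$ to be inaccessible in $L$.

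\end{document}
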